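\documentclass[10pt,leqno,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{Conditions}{Conditions}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Capa}{\mathrm{Cap}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Bubbles in a rough background]{The acoustic field of a bubble in a rough background, at resonance and for arbitrary contrasts}
\author{Claude}
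\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We study the waves scattered by a bubble of size $\eps$ placed in a medium whose mass density and bulk modulus are bounded and measurable. Dabrowski, Ghandriche and Sini approximated these waves by a point scatterer for $C^1$ media, at frequencies separated from the resonance and under two restrictions on the density of the bubble, which they expected to be superfluous. We remove both restrictions and prove the following.
\begin{enumerate}
\item A damped point scatterer describes the field at all frequencies of a band, the Minnaert resonance included. The relative error is $\cO(\eps)$ if the medium is H\"older continuous near the bubble, and this is optimal. For a measurable medium it is $\cO(\eps^\alpha)$ for every $\alpha<1$, at almost every location. The same holds through the simple radiating body-wave resonances, for any density of the bubble.
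\item For a completely arbitrary lossless inclusion no such estimate holds at every frequency. It does hold in the weak $L^1$ sense: in the H\"older case, the error exceeds $s\le 1$ only on a set of frequencies of measure $C\eps^2/s$, with $C$ independent of the inclusion. This order is optimal as well.
\end{enumerate}
As an application, the backscattered data of the bubbles in one direction determine a measurable mass density and bulk modulus.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

A small bubble scatters strongly near its resonances, and its echo depends on the medium around it. Dabrowski, Ghandriche and Sini \cite{DGS} built an imaging method on this fact. One compares the far-fields measured before and after the injection of a bubble, reads the mass density from the frequency at which their difference peaks, and reads the internal field from the size of that difference. The method rests on two expansions, \cite[Theorems 1.1 and 1.2]{DGS}, whose range of validity excludes the peak itself. Our aim is to obtain expansions which cover the peak, in rough media and for all contrasts.

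\bigskip

Let $D:=z+\eps B$ be the bubble and let $U_s:=\{x\in\R^3:|x-z|<s\}$. The mass density $\rho_\eps$ and the bulk modulus $k_\eps$ are equal to $\rho_0(x)$, $k_0(x)$ outside $D$ and to $\rho_1$, $k_1$ in $D$. The functions $\rho_0$, $k_0$ take constant values $\bar\rho_0$, $\bar k_0$ outside a bounded domain $\Omega$. With $\kappa:=\omega\sqrt{\bar\rho_0/\bar k_0}$ and $\theta\in\mathbb S^2$, the total field $u\in H^1_{loc}(\R^3)$ solves
\begin{equation}\label{eq:model}
\nabla\cdot\Big(\frac1{\rho_\eps}\nabla u\Big)+\frac{\omega^2}{k_\eps}u=0\ \text{ in }\R^3,\qquad u=e^{i\kappa x\cdot\theta}+u^s,\qquad u^s\text{ outgoing}.
\end{equation}
The equation is meant weakly, so it contains the transmission conditions. The far-field is defined by $u^s=|x|^{-1}e^{i\kappa|x|}u^\infty(\hat x,\theta,\omega)+\cO(|x|^{-2})$. We write $v$, $v^s$, $v^\infty$ for the same quantities without the bubble, and we set
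\[
a:=1/\rho_0,\qquad b:=1/k_0,\qquad L_\omega:=-\nabla\cdot a\nabla-\omega^2b .
\]

\begin{Conditions}
\begin{enumerate}
\item[(C1)] The functions $\rho_0$, $k_0$ are measurable and lie between two positive constants, and $z\in\Omega$. The set $B$ is a Lipschitz domain with connected exterior, contained in the unit ball.
\item[(C2)] The band $I\subset(0,\infty)$ is a compact interval. For each $\omega\in I$, the equation $L_\omega h=0$ in $\R^3$ has no nonzero outgoing solution, and $v(z,\theta,\omega)\neq0$ for some $\theta$.
\end{enumerate}
\end{Conditions}

If $\rho_0$ is Lipschitz, as it is in \cite{DGS}, then (C2) holds for every band. In general it holds for every band which avoids a discrete set of frequencies; see Section \ref{sec:green}. The errors are measured by an exponent $\alpha$, chosen as follows.
\begin{enumerate}[(i)]
\item If $\rho_0$ and $k_0$ are H\"older continuous near $z$, with any exponent, then $\alpha=1$.
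\item If $z$ is a Lebesgue point of $\rho_0$, hence for almost every $z$, then $\alpha$ is any number in $(0,1)$.
\item At any other point, $\alpha\in(0,1)$ is a De Giorgi--Nash exponent, depending only on the bounds of $\rho_0$.
\end{enumerate}
We also fix a compact set $K\subset\R^3\setminus\{z\}$ of observation points. Unless stated otherwise, constants and the smallness of $\eps$ depend only on $\rho_0,k_0,z,B,I,K,\alpha$, and on $\bar\rho_1,\bar k_1$ where these appear. We write $f\asymp g$ when $f/g$ lies between two such positive constants.

Let $G_\omega$ be the outgoing Green's function of $L_\omega$, and $G_0$ the decaying Green's function of $L_0$. Their difference is continuous. Two numbers describe how the background acts on the bubble:
\begin{equation}\label{eq:rC}
r=r(\omega):=(G_\omega-G_0)(z,z),\qquad
\cC:=\min\Big\{\int_{\R^3\setminus D}\frac{|\nabla\phi|^2}{\rho_0}:\ \phi\in\dot H^1(\R^3),\ \phi=1\text{ in }D\Big\}\asymp\eps .
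\end{equation}
Here $\dot H^1$ is the space of $L^6$ functions with gradient in $L^2$. We denote by $\Capa(B)$ the same minimum for the set $B$ and the weight $1$. The imaginary part of $r$ is the radiation damping:
\begin{equation}\label{eq:Imr}
\Im r=\frac{\bar\rho_0\kappa}{16\pi^2}\int_{\mathbb S^2}|v(z,\theta,\omega)|^2d\theta\ \ge c>0\qquad(\omega\in I).
\end{equation}

\begin{theorem}\label{thm:minnaert}
Assume the {\bf Conditions}. Let $k_1=\bar k_1\eps^2$ and $0<\rho_1\le\bar\rho_1\eps^2$ be constants, with arbitrary fixed $\bar k_1,\bar\rho_1>0$. Set
\begin{equation}\label{eq:tM}
\omega_M^2:=\frac{k_1\,\cC}{|D|},\qquad t_M:=\frac{\omega^2\,\cC}{\omega_M^2-\omega^2-\omega^2\,\cC\,r(\omega)} .
\end{equation}
For $\eps$ small and for every $\omega\in I$, problem \eqref{eq:model} has a unique solution, with the following expansions.
\begin{enumerate}
\item Uniformly for $x\in K$, $\theta\in\mathbb S^2$ and $\omega\in I$,
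\[
u^s(x,\theta,\omega)=v^s(x,\theta,\omega)+t_M\big[G_\omega(x,z)\,v(z,\theta,\omega)+\cO(\eps^\alpha)\big].
\]
\item Uniformly for $\hat x,\theta\in\mathbb S^2$ and $\omega\in I$,
\begin{equation}\label{eq:far}
u^\infty(\hat x,\theta,\omega)=v^\infty(\hat x,\theta,\omega)+\frac{\bar\rho_0}{4\pi}\,t_M\big[v(z,-\hat x,\omega)\,v(z,\theta,\omega)+\cO(\eps^\alpha)\big].
\end{equation}
\end{enumerate}
Moreover $|t_M|\asymp\eps/(|\omega^2-\omega_M^2|+\eps)$. If $z$ is a Lebesgue point of $\rho_0$, then
\begin{equation}\label{eq:omega0}
\omega_M^2\longrightarrow\omega_M^0(z)^2:=\frac{\bar k_1\,\Capa(B)}{\rho_0(z)\,|B|}\qquad\text{as }\eps\to0 .
\end{equation}
\end{theorem}

In \cite[Theorem 1.1]{DGS} the background is $C^1$, it is assumed that $\max\rho_0<\bar\rho_1$ and $\eps\ll|\omega^2-\omega_M^2|$, and the stated remainder is $\cO(\eps^2/(\omega^2-\omega_M^2)^2)$. For such backgrounds our remainder is $\cO(\eps^2/(|\omega^2-\omega_M^2|+\eps))$, and neither assumption is needed. For a homogeneous background the point-scatterer approximation goes back to \cite{AFGLZ} and was developed in \cite{ACCS,FA,MPS}. Li and Sini \cite{LS} proved it uniformly in the frequency, with a remainder measured in a weighted $L^2(\R^3)$ norm. In that setting $r=i\kappa\rho_0/4\pi$, and $t_MG_\omega$ reduces to their leading term. Recently Diao, Li and Sini \cite{DLS} considered a background with two constant phases and located the Minnaert poles up to $\cO(\eps)$ by means of the weighted capacity $\cC$. To our knowledge, an expansion of the field through the resonance was not available for a variable background.

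\bigskip

For the other regimes, we allow $\rho_1$ and $k_1$ to be any measurable functions on $D$ which lie between two positive constants. These bounds may depend on $\eps$ in any way. Consider the eigenvalue problem
\begin{equation}\label{eq:eig}
-\nabla\cdot\Big(\frac1{\rho_\eps}\nabla\varphi_n\Big)=\omega_n^2\,\frac{\mathbf 1_D}{k_1}\,\varphi_n\ \text{ in }\R^3,\qquad\varphi_n\in\dot H^1(\R^3),
\end{equation}
with $0<\omega_1\le\omega_2\le\cdots\to\infty$ and real eigenfunctions which are orthonormal in $L^2(D,k_1^{-1}dx)$. We define
\begin{equation}\label{eq:t}
\tau:=\sum_n\frac{\omega^2\omega_n^2}{\omega_n^2-\omega^2}\Big(\int_D\frac{\varphi_n}{k_1}\Big)^2,\qquad
t:=\frac{\tau}{1-r\tau},\qquad d:=\inf_n\Big|1-\frac{\omega^2}{\omega_n^2}\Big|\in[0,1].
\end{equation}
Since $\tau$ is real, $t$ extends continuously to all $\omega\in I$, with $t=-1/r$ at the poles of $\tau$. For $t'\in\mathbb C$, the error of the point scatterer of strength $t'$ is
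\[
\cE(\omega;t'):=\sup_{x\in K,\,\theta}\big|u^s-v^s-t'\,G_\omega(x,z)v(z,\theta,\omega)\big|
+\sup_{\hat x,\,\theta}\Big|u^\infty-v^\infty-\frac{\bar\rho_0}{4\pi}t'\,v(z,-\hat x,\omega)v(z,\theta,\omega)\Big| .
\]
We put $\cE=+\infty$ if \eqref{eq:model} is not uniquely solvable. Finally, given $\bar\rho_1>0$, let $N^B$ be the operator on $L^2(B)$ defined by $N^Bf:=\phi|_B$, where $\phi\in\dot H^1$ solves
\[
-\nabla\cdot a^0\nabla\phi=f\mathbf 1_B,\qquad a^0:=1/\bar\rho_1\text{ in }B,\qquad a^0:=1/\rho_0(z)\text{ outside }B .
\]
Let $(\lambda_n^B,e_n^B)$ be its eigenpairs, with decreasing eigenvalues. When $\bar\rho_1=\rho_0(z)$, it is $\rho_0(z)$ times the Newtonian operator.

\begin{theorem}\label{thm:body}
Assume the {\bf Conditions}, and let $\eps$ be small.
\begin{enumerate}
\item There are $C_0$ and $C$, independent of $\rho_1$ and $k_1$, such that
\[
\cE(\omega;t)\le C\,\frac{\eps^{1+\alpha}}{d}\qquad\text{for all }\omega\in I\text{ with }d\ge C_0\eps .
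\]
\item Let $k_1=\bar k_1\eps^2$ and $\rho_1$ be constants, with $\rho_1\to\bar\rho_1\in(0,\infty)$ as $\eps\to0$, and let $z$ be a Lebesgue point of $\rho_0$. Then $\omega_n^2\to\bar k_1/\lambda_n^B$ for each $n$. Suppose that $\lambda^B_{n_0}$ is simple and $\int_Be^B_{n_0}\ne0$, which is always the case for $n_0=1$. Then, for all $\omega\in I$ in a fixed neighbourhood of $(\bar k_1/\lambda^B_{n_0})^{1/2}$,
\[
\cE(\omega;t)\le C\eps^\alpha|t|,\qquad |t|\asymp\frac{\eps}{|\omega^2-\omega_{n_0}^2|+\eps}.
\]
\end{enumerate}
\end{theorem}

Body-wave resonances in a homogeneous medium were studied in \cite{ADFMS,MMS}, and Mantile and Posilicano \cite{MP} expanded the poles there for four scalings of the coefficients. In \cite[Theorem 1.2]{DGS} the background may vary, but one needs $\rho_1=\rho_0(z)+\cO(\eps^j)$ and $|\omega^2-\omega_{n_0}^2|\ge c\eps^h$ with $h<\min(1,j)$. Theorems \ref{thm:minnaert} and \ref{thm:body} thus confirm the expectation, stated at the end of \cite[Section 1]{DGS}, that both conditions on $\rho_1$ can be dropped.

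\bigskip

One would like a single estimate for all inclusions and all frequencies. Proposition \ref{prop:sharp} below shows that this is impossible in the supremum norm. It is possible in weak $L^1$.

\begin{theorem}\label{thm:weak}
Assume the {\bf Conditions}, with $D=U_\eps$. Let $\rho_1$ and $k_1$ be arbitrary in $U_{\eps/4}$ and equal to $\rho_0$ and $k_0$ in $U_\eps\setminus U_{\eps/4}$. There are $\eps_0$ and $C$, independent of $\rho_1$ and $k_1$, such that for $\eps<\eps_0$
\begin{equation}\label{eq:weak}
\big|\{\omega\in I:\ \cE(\omega;t)>s\}\big|\le C\,\frac{\eps^{1+\alpha}}{s}\qquad\text{for all }0<s\le1 .
\end{equation}
\end{theorem}

This covers every lossless inclusion contained in $U_{\eps/4}$, whatever its shape, its number of components or its contrast. The number of its resonances in $I$ may be arbitrarily large. Estimates outside a small set of frequencies are known for the \emph{size} of the field, see \cite{CLP} for a homogeneous ball of any index and \cite{LaSW} for high frequencies. An \emph{expansion} which is uniform in the contrast is known for the static conductivity equation \cite{NV}. Theorem \ref{thm:weak} gives such an expansion for waves.

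\begin{proposition}\label{prop:sharp}
Let $\rho_0=k_0=1$ and $z=0$, so that $\alpha=1$.
\begin{enumerate}
\item In Theorem \ref{thm:minnaert}, let $B$ be a ball not centred at $0$. Then $\inf_{t'}\cE(\omega;t')\ge c\,\eps|t_M|$ for all $\omega\in I$. If $\omega_M$ is interior to $I$, the set where $\inf_{t'}\cE(\omega;t')>s$ has measure at least $c\,\eps^2/s$ for $\eps^2\le s\le c\,\eps$.
\item Let $B$ be the unit ball, $\rho_1=1$ and $k_1=\eps^2$. There are frequencies $\omega_\eps\to\pi$ with $\inf_{t'}\cE(\omega_\eps;t')\ge c$.
\end{enumerate}
\end{proposition}

We close this section with some observations.
\begin{enumerate}
\item By Proposition \ref{prop:sharp}, for $\alpha=1$ no point scatterer located at $z$ improves the orders in Theorems \ref{thm:minnaert} and \ref{thm:weak}. Also, the exceptional set in \eqref{eq:weak} and the hypothesis on $\lambda_{n_0}^B$ cannot be dropped. We do not know whether $\alpha=1$ is reached at almost every $z$ for a merely measurable background.
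\item One cannot replace $\omega_M$ by its limit in \eqref{eq:tM}. The resonance has width of order $\eps$, while $|\omega_M-\omega_M^0(z)|/\eps$ can be unbounded even for $\rho_0\in C^1$; see Lemma \ref{lem:freeze}. Away from the resonance the coefficients can be frozen at $z$, see Remark \ref{rem:frozen}.
\item The frequency in \cite{DGS} contains a constant $\mu_{\partial B}/8\pi$ in place of $|B|/\Capa(B)$. Both are means over $\partial B$ of the Newtonian potential of $B$, the first for the surface measure and the second for the equilibrium measure. They agree for a ball. For a general shape, \eqref{eq:omega0} shows that the second one is correct, as in \cite{AFGLZ}.
\end{enumerate}

\section{An application to the acoustic imaging}\label{sec:imaging}

We use the bubbles of Theorem \ref{thm:minnaert} and one direction $\theta$. The imaging functional of \cite{DGS} is
\[
\mathcal I_\eps(\omega,z):=u^\infty(-\theta,\theta,\omega)-v^\infty(-\theta,\theta,\omega)=\frac{\bar\rho_0}{4\pi}\,t_M\big[v(z,\theta,\omega)^2+\cO(\eps^\alpha)\big].
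\]
Let $z$ be a Lebesgue point of $\rho_0$ such that $\omega_M^0(z)$ is interior to $I$ and $v(z,\theta,\omega_M^0(z))\ne0$. Then $|\mathcal I_\eps(\omega_M,z)|\ge c$, whereas $|\mathcal I_\eps(\omega,z)|\le C\eps/(|\omega-\omega_M|+\eps)$. Hence every point $\omega_*$ where $|\mathcal I_\eps(\cdot,z)|$ is maximal on $I$ satisfies $|\omega_*-\omega_M|\le C\eps$, and
\[
\rho_0(z)=\lim_{\eps\to0}\frac{\bar k_1\Capa(B)}{|B|\,\omega_*^2}.
\]
This justifies the first step of the procedure of \cite{DGS}.

The same argument applies to the first body-wave resonance, for any known $\bar\rho_1$. Indeed $\lambda_1^B=\max_\phi\int_B\phi^2/\int a^0|\nabla\phi|^2$ is strictly increasing in $\rho_0(z)$, because a maximizer is not constant outside $B$. So body waves also determine the density.

For uniqueness alone, no condition on $v$ or on the band is needed. For related results in the time domain, see \cite{SS}.

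\begin{corollary}
Assume only {\rm(C1)}, with $\bar\rho_0$ and $\bar k_0$ known. The limits as $\eps\to0$ of $\eps^{-1}\mathcal I_\eps(\omega,z)$, for one $\theta$, for $\omega$ in any open interval and for almost every $z\in\Omega$, determine $\rho_0$ and $k_0$ almost everywhere.
\end{corollary}

\begin{proof}
Let $z$ be a Lebesgue point of $\rho_0$. For $\omega$ outside a discrete set, (C2) holds near $\omega$, and Theorem \ref{thm:minnaert} gives
\[
\lim_{\eps\to0}\frac{\mathcal I_\eps(\omega,z)}{\eps}=\frac{\bar\rho_0\Capa(B)}{4\pi\rho_0(z)}\;\frac{\omega^2\,v(z,\theta,\omega)^2}{\omega_M^0(z)^2-\omega^2}.
\]
By Section \ref{sec:green}, $v(z,\theta,\cdot)$ is meromorphic near $[0,\infty)$ and equals $1$ at $\omega=0$. So the right-hand side is known on $(0,\infty)$ by continuation, and $\omega_M^0(z)$ is the only point there at which its order is odd. This gives $\rho_0(z)$, then $v^2$, and then $v$, the sign being fixed at $\omega=0$. For small $\omega>0$ the field $v$ has no zero in $\overline\Omega$, and $k_0^{-1}=-\nabla\cdot(\rho_0^{-1}\nabla v)/(\omega^2v)$.
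\end{proof}

\section{Proof of Theorem \ref{thm:minnaert}}

We first write \eqref{eq:model} as an equation in $D$. A reduction by a Dirichlet-to-Neumann map is also used in \cite{DLS} and the works cited there. Here the material of the bubble is absorbed in the norm, so that no constant depends on it. Sections \ref{sec:red}--\ref{sec:apriori} are valid for arbitrary $\rho_1$ and $k_1$, and serve for all three theorems.

\subsection{An equation in the bubble}\label{sec:red}
Let $P$ be the trace on $\partial D$. For $f\in H^{1/2}(\partial D)$, let $\hat f\in\dot H^1(\R^3)$ have trace $f$ and solve $L_0\hat f=0$ off $\partial D$. We denote by $\cT$ the space $H^{1/2}(\partial D)$ with the bilinear form and norm
\[
[f,h]:=\int_{\R^3\setminus D}a\nabla\hat f\cdot\nabla\hat h,\qquad\|f\|^2:=[f,\bar f].
\]
Thus $[1,1]=\cC$. Scaling, ellipticity and the extension theorem for $B$ and its exterior give
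\begin{equation}\label{eq:trace}
\|\nabla\hat f\|_{L^2(D)}+\eps^{-1}\|\hat f\|_{L^2(D)}\le C\|f\|,\qquad
\|P\phi\|\le C\big(\|\nabla\phi\|_{L^2(D)}+\eps^{-1}\|\phi\|_{L^2(D)}\big).
\end{equation}
We identify $H^{-1/2}(\partial D)$ with $\cT$ through $[\cdot,\cdot]$. So $\mu\in\cT$ is also the distribution $\phi\mapsto[\mu,P\phi]$, and $S_\omega\mu:=PG_\omega\mu$ is the single layer operator of the background. It is symmetric for $[\cdot,\cdot]$. Let $\Lambda_\omega$ be the interior Dirichlet-to-Neumann map of the background:
\[
[\Lambda_\omega P\psi,P\phi]=\int_D a\nabla\psi\cdot\nabla\phi-\omega^2b\,\psi\phi\qquad\text{if }L_\omega\psi=0\text{ in }D .
\]
It is well defined for small $\eps$. We have $S_0^{-1}=\Id+\Lambda_0$, $0\le\Lambda_0\le C$ and $\Lambda_01=0$. We write $f\otimes f$ for the map $h\mapsto[h,f]f$, and likewise in other spaces.

\begin{lemma}\label{lem:ops}
Let $\psi$ be one of the functions $v(\cdot,\theta,\omega)$, $\theta\in\mathbb S^2$, or $G_\omega(x,\cdot)$, $x\in K$. Uniformly in $\psi$ and $\omega\in I$,
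\[
\|\Lambda_\omega-\Lambda_0\|\le C\eps^2,\qquad\|S_\omega-S_0-r\,1\otimes1\|\le C\eps^{1+\alpha},\qquad\|P\psi-\psi(z)\|\le C\eps^{\frac12+\alpha}.
\]
\end{lemma}
\begin{proof} See the appendix. \end{proof}

Set $\sigma:=1/(1+r\cC)$ and $g:=\sigma r$. By \eqref{eq:Imr}, $|g|\le C$ and $\Im g=|\sigma|^2\Im r\ge c$. Since $S_0^{-1}1=1$, the inverse of $S_0+r\,1\otimes1$ is $S_0^{-1}-g\,1\otimes1$, and it is bounded uniformly in $\eps$. Hence $S_\omega$ is invertible for small $\eps$. As $1-g\cC=\sigma$ and $\|1\|\asymp\eps^{1/2}$, the lemma gives
\begin{align}
S_\omega^{-1}-\Lambda_\omega&=\Id-g\,1\otimes1+E,&\|E\|&\le C\eps^{1+\alpha},\label{eq:E}\\
S_\omega^{-1}P\psi&=\sigma\psi(z)1+\chi_\psi,&\|\chi_\psi\|&\le C\eps^{\frac12+\alpha}.\label{eq:chi}
\end{align}

Let $h$ be an outgoing solution of $L_\omega h=0$ outside $\overline D$, and extend it to $D$ as the solution with the same trace. Then $L_\omega h=\mu:=\Lambda_\omega Ph-a\partial_\nu h|_+$ in $\R^3$, where $\nu$ points out of $D$. By (C2), $h=G_\omega\mu$, and so $\mu=S_\omega^{-1}Ph$. Conversely, $G_\omega S_\omega^{-1}f$ is an outgoing solution with trace $f$. Taking $h=u-v$ and using $a\partial_\nu v=\Lambda_\omega Pv$, we obtain
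\[
-a\partial_\nu u|_+=(S_\omega^{-1}-\Lambda_\omega)Pu-S_\omega^{-1}Pv .
\]
Therefore \eqref{eq:model} is equivalent to
\begin{equation}\label{eq:var}
\int_D\frac{\nabla u\cdot\nabla\phi}{\rho_1}-\omega^2\frac{u\phi}{k_1}+[(S_\omega^{-1}-\Lambda_\omega)Pu,P\phi]=[S_\omega^{-1}Pv,P\phi]\qquad\text{for all }\phi\in H^1(D),
\end{equation}
together with $u=v+G_\omega S_\omega^{-1}P(u-v)$ outside $D$. Put
\[
J(\psi):=[S_\omega^{-1}P(u-v),P\psi].
\]
By the mixed reciprocity relation \eqref{eq:recip},
\begin{equation}\label{eq:obs}
u^s(x)-v^s(x)=J(G_\omega(x,\cdot)),\qquad u^\infty(\hat x)-v^\infty(\hat x)=\frac{\bar\rho_0}{4\pi}J(v(\cdot,-\hat x,\omega)).
\end{equation}

We denote by $\cH$ the space $H^1(D)$ with the bilinear form and norm
\[
(u,\phi):=\int_D\frac{\nabla u\cdot\nabla\phi}{\rho_1}+[Pu,P\phi],\qquad\|u\|^2:=(u,\bar u).
\]
Then $P:\cH\to\cT$ has norm at most one, whatever $\rho_1$ is. Let $P^*$ be its transpose and let $w\in\cH$ be the constant function $1$. We have $w=P^*1$ and $\|w\|^2=\cC$. Define $N$ by $(Nu,\phi):=\int_Du\phi/k_1$, and set
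\[
M:=\Id-\omega^2N,\qquad M_g:=M-g\,w\otimes w .
\]
By \eqref{eq:E}, equation \eqref{eq:var} reads
\begin{equation}\label{eq:abstract}
(M_g+P^*EP)u=P^*S_\omega^{-1}Pv .
\end{equation}

The operator $N$ is compact, self-adjoint and positive. The functions $e_n:=\varphi_n|_D/\omega_n$ form an orthonormal basis of $\cH$, with $Ne_n=\omega_n^{-2}e_n$. The weights
\begin{equation}\label{eq:mn}
m_n:=\frac{(e_n,w)^2}{\cC}=\frac{\omega_n^2}{\cC}\Big(\int_D\frac{\varphi_n}{k_1}\Big)^2
\end{equation}
have sum $1$. When $\omega$ is not one of the $\omega_n$, we get
\begin{equation}\label{eq:q}
\tau=\cC\sum_nm_n\frac{\omega^2}{\omega_n^2-\omega^2},\qquad q:=(M^{-1}w,w)=\cC+\tau .
\end{equation}
In that case $1-gq\ne0$, because $q$ is real and $\Im g>0$. Hence
\begin{equation}\label{eq:SM}
M_g^{-1}=M^{-1}+\frac{g}{1-gq}\,p\otimes p,\qquad p:=M^{-1}w .
\end{equation}
Finally, the imaginary part of $(M_gx,\bar x)$ gives
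\begin{equation}\label{eq:diss}
\Im g\;|(x,w)|^2\le|(M_gx,\bar x)|\qquad(x\in\cH).
\end{equation}

\subsection{Estimation of the scattered field}
When $M_g$ is invertible, we set
\[
Y:=PM_g^{-1}P^*,\qquad X=X(\omega):=1+\|Y\| .
\]
Otherwise we set $X:=\infty$.

\begin{proposition}\label{prop:master}
There are $c_1,C_1>0$, independent of $\rho_1$ and $k_1$, such that for small $\eps$ and $\omega\in I$,
\[
\eps^{1+\alpha}X\le c_1\quad\Longrightarrow\quad\cE(\omega;t)\le C_1\eps^{1+\alpha}X .
\]
\end{proposition}

\begin{proof}
Choose $c_1\le1$ so that $\|YE\|\le1/2$. Then \eqref{eq:abstract} has a unique solution. With $f:=S_\omega^{-1}Pv$, its trace is
\[
Pu=(\Id+YE)^{-1}Yf=Yf-YE(\Id+YE)^{-1}Yf .
\]
Let $\psi$ be as in Lemma \ref{lem:ops} and put $f':=S_\omega^{-1}P\psi$. Since $S_\omega$ and $Y$ are symmetric,
\begin{equation}\label{eq:three}
J(\psi)=[Yf,f']-[f,P\psi]-[E(\Id+YE)^{-1}Yf,Yf'] .
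\end{equation}
By \eqref{eq:chi}, Lemma \ref{lem:ops} and $\|1\|\asymp\eps^{1/2}$, the first two terms give
\[
[Yf,f']-[f,P\psi]=\big(\sigma^2[Y1,1]-\sigma\cC\big)v(z)\psi(z)+\cO(\eps^{1+\alpha}X).
\]
If $\omega$ is not one of the $\omega_n$, then $[Y1,1]=q/(1-gq)$ by \eqref{eq:SM}, and $1-gq=\sigma(1-r\tau)$. Hence
\[
\sigma^2[Y1,1]-\sigma\cC=\sigma\Big(\frac{\cC+\tau}{1-r\tau}-\cC\Big)=\frac{\tau}{1-r\tau}=t .
\]
By continuity, this holds wherever $M_g$ is invertible.

For the last term of \eqref{eq:three} we use the damping. Apply \eqref{eq:diss} to $x=M_g^{-1}P^*h$ with $h\in\cT$. Here $(x,w)=[h,Y1]$ and $(M_gx,\bar x)=[h,\overline{Yh}]$. So $\Im g\,|[h,Y1]|^2\le\|Y\|\,\|h\|^2$ for every $h$, that is,
\[
\|Y1\|^2\le CX .
\]
With \eqref{eq:chi} and $\eps^{1+\alpha}X\le1$, it follows that
\[
\|Yf\|+\|Yf'\|\le C\big(X^{1/2}+\eps^{\frac12+\alpha}X\big)\le CX^{1/2}.
\]
The last term of \eqref{eq:three} is therefore $\cO(\eps^{1+\alpha}X)$. Thus $J(\psi)=t\,v(z)\psi(z)+\cO(\eps^{1+\alpha}X)$, and \eqref{eq:obs} concludes the proof.
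\end{proof}

\subsection{A priori estimation}\label{sec:apriori}

\begin{proposition}\label{prop:apriori}
Let $\omega\in I$ and let $\eps$ be small. The constants below do not depend on $\rho_1$ and $k_1$.
\begin{enumerate}
\item If $d\ge C_0\eps$, with $C_0$ large enough, then $\cE(\omega;t)\le C\eps^{1+\alpha}/d$.
\item Let $\gamma\in(0,1)$. Suppose that $m_{n_0}\ge\gamma$ and $|1-\omega^2/\omega_n^2|\ge\gamma$ for all $n\ne n_0$. Then $\cE(\omega;t)\le C_\gamma\eps^{1+\alpha}/(d+\eps)$ for $\eps<\eps_\gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $\|M^{-1}\|=1/d$ and $\|g\,w\otimes w\|\le C_0\eps/2$ for a suitable $C_0$. If $d\ge C_0\eps$, a Neumann series gives $X\le3/d$. Then $\eps^{1+\alpha}X=\cO(\eps^\alpha)$, and Proposition \ref{prop:master} yields (1).

For (2), it remains to show that $\|M_g^{-1}\|\le C_\gamma/\eps$. Let $M_gx=y$, and write $x=x_0e_{n_0}+x'$ with $x'\perp e_{n_0}$. Projecting $Mx=y+g(x,w)w$ on $e_{n_0}^\perp$, we get
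\[
\|x'\|\le\gamma^{-1}\big(\|y\|+C\eps^{1/2}|(x,w)|\big).
\]
Moreover $|x_0|(\gamma\cC)^{1/2}\le|x_0(e_{n_0},w)|\le|(x,w)|+\cC^{1/2}\|x'\|$. Combining these bounds with \eqref{eq:diss},
\[
\|x\|\le C_\gamma\big(\|y\|+\eps^{-1/2}|(x,w)|\big)\le C_\gamma\big(\|y\|+\eps^{-1/2}\|x\|^{1/2}\|y\|^{1/2}\big).
\]
Hence $\|x\|\le C_\gamma\|y\|/\eps$. Since $M_g-\Id$ is compact, $M_g$ is invertible. So $X\le C_\gamma/(d+\eps)$, and Proposition \ref{prop:master} applies again.
\end{proof}

\subsection{The Minnaert regime}
Now let $\rho_1$ and $k_1$ be as in Theorem \ref{thm:minnaert}. Note that $\omega_M\asymp1$.

Let $\phi\perp w$, and let $\phi_D$ be its mean over $D$. By \eqref{eq:trace} and the Poincar\'e inequality, $\|P\phi-\phi_D\|\le C\|\nabla\phi\|_{L^2(D)}$. Since $0=(\phi,w)=\phi_D\,\cC+[P\phi-\phi_D,1]$, we have $|\phi_D|\le C\eps^{-1/2}\|\nabla\phi\|_{L^2(D)}$. Hence $\|\phi\|_{L^2(D)}\le C\eps\|\nabla\phi\|_{L^2(D)}$, and
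\begin{equation}\label{eq:perp}
(N\phi,\bar\phi)\le C\,\frac{\eps^2\rho_1}{k_1}\|\phi\|^2\le C\eps^2\|\phi\|^2\qquad(\phi\perp w).
\end{equation}
By the min-max principle, $\omega_n^{-2}\le C\eps^2$ for $n\ge2$.

For $\hat w:=w/\|w\|$ we have $(N\hat w,\hat w)=|D|/(k_1\cC)=\omega_M^{-2}$. If $x=x_0\hat w+\phi$ is a unit vector, with $\phi\perp w$, then \eqref{eq:perp} gives
\[
\|N^{1/2}x\|\le|x_0|\,\omega_M^{-1}+C\eps\|\phi\|\le(\omega_M^{-2}+C^2\eps^2)^{1/2}.
\]
So $\omega_M^{-2}\le\omega_1^{-2}\le\omega_M^{-2}+C\eps^2$. In addition, $\omega_M^{-2}=\sum m_n\omega_n^{-2}\le m_1\omega_1^{-2}+C\eps^2$. We conclude that
\[
\omega_1^2=\omega_M^2+\cO(\eps^2),\qquad m_1=1+\cO(\eps^2).
\]
By \eqref{eq:q}, $\tau=\omega^2\cC\,[m_1/(\omega_1^2-\omega^2)+\cO(\eps^2)]$, and therefore
\[
\frac{\omega^2\cC}{\tau}=\frac{\omega_1^2-\omega^2}{1+\cO(\eps^2)}=\omega_M^2-\omega^2+\cO(\eps^2).
\]
Let $\Delta:=\omega_M^2-\omega^2-\omega^2\cC r$. From $|\Im\Delta|\ge c\eps$ and $|\omega^2\cC r|\le C\eps$ we obtain
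\[
|\Delta|\asymp|\omega^2-\omega_M^2|+\eps\asymp d+\eps .
\]
Thus $|t_M|\asymp\eps/|\Delta|$, and
\[
t=\frac{\omega^2\cC}{\Delta+\cO(\eps^2)}=t_M\,(1+\cO(\eps)).
\]
Proposition \ref{prop:apriori}(2) applies on all of $I$, with $n_0=1$ and $\gamma=1/2$. It gives $\cE(\omega;t)\le C\eps^\alpha|t_M|$, and hence $\cE(\omega;t_M)\le C\eps^\alpha|t_M|$. These are the two expansions. The limit \eqref{eq:omega0} follows from Lemma \ref{lem:freeze}. \qed

\section{Proof of Theorem \ref{thm:body}}

Part (1) is Proposition \ref{prop:apriori}(1). For part (2), define $N^\eps$ on $L^2(B)$ like $N^B$, with $a^0$ replaced by $a^\eps(y):=1/\rho_\eps(z+\eps y)$. Let $(\lambda_n^\eps,e_n^\eps)$ be its normalized eigenpairs. Rescaling \eqref{eq:eig}, \eqref{eq:mn} and \eqref{eq:t}, we find
\begin{equation}\label{eq:rescaled}
\omega_n^2=\frac{\bar k_1}{\lambda_n^\eps},\qquad m_n=\frac{\eps\,\omega_n^2}{\bar k_1\cC}\Big(\int_Be_n^\eps\Big)^2,\qquad\tau=\frac{\eps\omega^2}{\bar k_1}\int_B\Big(\Id-\frac{\omega^2}{\bar k_1}N^\eps\Big)^{-1}1 .
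\end{equation}
By Lemma \ref{lem:freeze}, $\delta_\eps:=\|N^\eps-N^B\|\to0$. Hence $\lambda_n^\eps\to\lambda_n^B$ for each $n$. If $\lambda^B_{n_0}$ is simple, then also $e^\eps_{n_0}\to e^B_{n_0}$ for a suitable choice of sign. The kernel of $N^B$ is positive, so $\lambda_1^B$ is simple and has a positive eigenfunction, by the Perron--Frobenius theorem.

Under the hypothesis on $n_0$, the assumptions of Proposition \ref{prop:apriori}(2) therefore hold with a fixed $\gamma$, for $\omega$ in a fixed neighbourhood of $(\bar k_1/\lambda^B_{n_0})^{1/2}$. There $d\asymp|\omega^2-\omega_{n_0}^2|$, and by \eqref{eq:q},
\[
\tau=\omega^2\cC\Big[\frac{m_{n_0}}{\omega_{n_0}^2-\omega^2}+\cO(1)\Big].
\]
After shrinking the neighbourhood, $|1/\tau|\asymp d/\eps$. As $\tau$ is real, \eqref{eq:Imr} gives $|1/t|=|1/\tau-r|\asymp1+d/\eps$. Thus $|t|\asymp\eps/(d+\eps)$ and $\cE(\omega;t)\le C\eps^\alpha|t|$. \qed

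\begin{remark}\label{rem:frozen}
In the same regime, with no hypothesis on multiplicities, put
\[
d_B:=\inf_n\Big|1-\frac{\omega^2\lambda_n^B}{\bar k_1}\Big|,\qquad\tau_B:=\frac{\eps\omega^2}{\bar k_1}\int_B\Big(\Id-\frac{\omega^2}{\bar k_1}N^B\Big)^{-1}1 .
\]
If $d_B/(\eps+\delta_\eps)$ is large enough, then $d\asymp d_B$. By \eqref{eq:rescaled} and the resolvent identity, $|\tau-\tau_B|\le C\eps\delta_\eps/d_B^2$. Also $|t-\tau|=|rt\tau|\le C\eps^2/d_B^2$. Hence
\[
\cE(\omega;\tau_B)\le C\Big(\frac{\eps^{1+\alpha}}{d_B}+\frac{\eps(\eps+\delta_\eps)}{d_B^2}\Big).
\]
Let $\rho_0\in C^{1,\beta}$, let $k_0$ be H\"older continuous and let $\rho_1=\bar\rho_1+\cO(\eps^j)$. By Lemma \ref{lem:freeze}, the bound becomes $C\eps^{1+\min(1,j)}/d_B^2$. For $\bar\rho_1=\rho_0(z)$ this is the body-wave expansion of \cite{DGS}. Here it holds for every $\bar\rho_1$.
\end{remark}

\section{Proof of Theorem \ref{thm:weak} and Proposition \ref{prop:sharp}}

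In view of Proposition \ref{prop:master}, we need a weak $L^1$ bound for $X$ which is independent of the inclusion. The bubble may have many modes of low frequency. The point is that their total energy outside $D$ is bounded.

\subsection{A priori estimation}
Let $\nu_n^{-2}$ be the eigenvalues of the compression of $N$ to $w^\perp$, and let $\tilde e_n$ be a corresponding real orthonormal basis of $w^\perp$. Put $\lambda_*:=2\max_{\omega\in I}\omega^2$.

\begin{lemma}\label{lem:sum}
Under the assumptions of Theorem \ref{thm:weak}, for small $\eps$ and with $C$ independent of $\rho_1$ and $k_1$,
\[
\sum_{\omega_n^2\le\lambda_*}\|Pe_n\|^2\le C,\qquad\sum_{\nu_n^2\le\lambda_*}\|P\tilde e_n\|^2\le C .
\]
\end{lemma}

\begin{proof}
Let $A:=U_\eps\setminus\overline{U_{\eps/4}}$ and $A':=U_{3\eps/4}\setminus U_{\eps/2}$. In $A$ the coefficients are those of the background. Extend $f\in\cH$ outside $D$ by $\widehat{Pf}$. Hardy's inequality in the exterior of $U_{\eps/4}$ then gives
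\begin{equation}\label{eq:hardy}
\|f\|_{L^2(A)}\le C\eps\|f\| .
\end{equation}
All the sums below run over $\omega_n^2\le\lambda_*$, so they are finite. Let $\sum c_n^2=1$, and put $f:=\sum c_ne_n$ and $f_1:=\sum c_n\omega_n^2e_n$. Then $\|f\|=1$, $\|f_1\|\le\lambda_*$, and $L_0f=bf_1$ in $A$. The local boundedness estimate \cite[Theorem 8.17]{GT} and \eqref{eq:hardy} give
\[
\sup_{A'}|f|\le C\big(\eps^{-3/2}\|f\|_{L^2(A)}+\eps^{1/2}\|f_1\|_{L^2(A)}\big)\le C\eps^{-1/2}.
\]
Maximizing over $(c_n)$ at each point, we get
\begin{equation}\label{eq:spectral}
\sum e_n(x)^2\le C/\eps\qquad(x\in A').
\end{equation}

Next, let $\eta$ be smooth, with $\eta=0$ in $U_{\eps/2}$, $\eta=1$ outside $U_{3\eps/4}$ and $|\nabla\eta|\le C/\eps$. Testing $e_n=\omega_n^2Ne_n$ with $\eta^2e_n$, we obtain
\[
\|Pe_n\|^2+\int_Aa|\nabla(\eta e_n)|^2=\int_{A'}a|\nabla\eta|^2e_n^2+\omega_n^2\int_Ab\,(\eta e_n)^2 .
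\]
By the Poincar\'e inequality, the last term is at most $C\eps^2\int_A|\nabla(\eta e_n)|^2$, and it is absorbed for small $\eps$. So $\|Pe_n\|^2\le C\eps^{-2}\int_{A'}e_n^2$. Summing and using \eqref{eq:spectral} proves the first bound.

The functions $\tilde e_n$ satisfy $(\tilde e_n,\phi)=\nu_n^2(N\tilde e_n,\phi)$ for all $\phi\perp w$. Since $(\phi,w)=[P\phi,1]$, the test functions $\phi\in H_0^1(A)$ and $\phi=\eta^2\tilde e_n$ are orthogonal to $w$. These are the only test functions used above, so the same proof gives the second bound.
\end{proof}

The next lemma is a finite form of a known weak $L^1$ estimate for resolvents; see \cite[Section 3]{AENSS}. We include a proof.

\begin{lemma}\label{lem:boole}
Let $\xi_1,\dots,\xi_k$ lie in a real Hilbert space, let $\lambda_1,\dots,\lambda_k\in\R$, and put $H(\lambda):=\sum\xi_j/(\lambda_j-\lambda)$. Then $|\{\lambda\in\R:\|H(\lambda)\|>s\}|\le16\,s^{-1}\sum\|\xi_j\|$ for all $s>0$.
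\end{lemma}

\begin{proof}
For scalars $c_j\ge0$, Boole's identity \cite{Loomis} states that $|\{\lambda:|\sum c_j/(\lambda_j-\lambda)|>s\}|=2s^{-1}\sum c_j$. For real $c_j$ of either sign, this set therefore has measure at most $4s^{-1}\sum|c_j|$. Let $\Xi$ be a standard Gaussian vector in the span of the $\xi_j$. If $\|H(\lambda)\|>s$, then $|\langle H(\lambda),\Xi\rangle|>s$ with probability greater than $1/4$. By Fubini's theorem,
\[
\tfrac14\big|\{\|H\|>s\}\big|\le\mathbb E\,\big|\{|\langle H,\Xi\rangle|>s\}\big|\le\frac4s\sum\mathbb E|\langle\xi_j,\Xi\rangle|\le\frac4s\sum\|\xi_j\| .\qedhere
\]
\end{proof}

\subsection{Estimation of the scattered field}
We discard the finitely many $\omega\in I$ which are equal to some $\omega_n$ or $\nu_n$. Let $M_\perp^{-1}$ be the inverse of the compression of $M$ to $w^\perp$, extended by zero on $w$. We have $q\ne0$, since otherwise $p$ would lie in the kernel of this compression. One checks directly that $M_\perp^{-1}=M^{-1}-q^{-1}p\otimes p$. So \eqref{eq:SM} becomes
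\[
M_g^{-1}=\frac{1}{1-gq}\,M^{-1}-\frac{gq}{1-gq}\,M_\perp^{-1}.
\]
As $q$ is real, $|1-gq|\ge\max(|q|\Im g,\ \Im g/|g|)\ge c(1+|q|)$. Hence
\begin{equation}\label{eq:Xsplit}
X\le C\big(1+\|PM^{-1}P^*\|+\|PM_\perp^{-1}P^*\|\big).
\end{equation}
In the expansion
\[
PM^{-1}P^*=\sum_n\frac{\omega_n^2}{\omega_n^2-\omega^2}\,Pe_n\otimes Pe_n,
\]
the terms with $\omega_n^2>\lambda_*$ add up to an operator of norm at most $2$. To the other terms we apply Lemma \ref{lem:boole} in the space of real Hilbert--Schmidt operators, with $\lambda=\omega^2$ and $\xi_n=\omega_n^2\,Pe_n\otimes Pe_n$. By Lemma \ref{lem:sum}, $\sum\|\xi_n\|\le C$. The operator $PM_\perp^{-1}P^*$ is treated in the same way, with $\nu_n$ and $\tilde e_n$. Since $I$ is a compact subset of $(0,\infty)$, \eqref{eq:Xsplit} yields
\[
|\{\omega\in I:X(\omega)>\ell\}|\le C/\ell\qquad\text{for all }\ell>0 .
\]
Take $\ell:=\min(c_1,1/C_1)\,s\,\eps^{-1-\alpha}$ with $0<s\le1$. Wherever $X\le\ell$, Proposition \ref{prop:master} gives $\cE(\omega;t)\le s$. This proves Theorem \ref{thm:weak}. \qed

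\subsection{Optimality}
We prove Proposition \ref{prop:sharp}. Here $v(0,\theta,\omega)=1$ and $v^\infty=0$, so a point scatterer at $0$ has a far-field which is independent of $\hat x$ and $\theta$.

(1) Let $y_0\ne0$ be the centre of $B$ and put $e:=y_0/|y_0|$. Let $F$ be the backscattering amplitude of the same bubble centred at $0$. By translation,
\[
u^\infty(-e,e,\omega)=e^{2i\omega\eps|y_0|}F,\qquad u^\infty(e,-e,\omega)=e^{-2i\omega\eps|y_0|}F .
\]
By \eqref{eq:far}, $|F|\asymp|t_M|$. So these two values differ by at least $c\eps|t_M|$, which gives the first claim. The second follows from $\eps|t_M|\asymp\eps^2/(|\omega^2-\omega_M^2|+\eps)$.

(2) Let $j_l$ and $y_l$ be the spherical Bessel functions. In degree one, the regular solution in $D$ has radial part $j_1(\omega|x|/\eps)$. It continues outside $D$ as a multiple of $y_1(\omega|x|)$ exactly when
\[
-2+\frac{\omega j_0(\omega)}{j_1(\omega)}=\frac{\omega j_1'(\omega)}{j_1(\omega)}=\frac{\eps\omega\,y_1'(\eps\omega)}{y_1(\eps\omega)} .
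\]
The right-hand side tends to $-2$, uniformly near $\omega=\pi$. The function $j_0$ changes sign at $\pi$, and $j_1(\pi)\ne0$. Hence there is a solution $\omega_\eps\to\pi$. At this frequency the degree one part of $u$ outside $D$ must be $3i(j_1-h_1^{(1)})(\omega_\eps|x|)\,\hat x\cdot\theta$. So the degree one part of $u^\infty$ is $3i\,\hat x\cdot\theta/\omega_\eps$. It is orthogonal to the constants, and the claim follows. \qed

\section{Appendix}

\subsection{The background}\label{sec:green}
Truncate the background problem to a large ball by the exterior Dirichlet-to-Neumann map. This gives a family of Fredholm operators which is holomorphic near $[0,\infty)$ and coercive at $\omega=0$. By the analytic Fredholm theorem, it is invertible outside a discrete set. By local boundedness and continuity of weak solutions, $\omega\mapsto v(\cdot,\theta,\omega)$ is meromorphic with values in $C(\overline\Omega)$, and it equals $1$ at $\omega=0$. Thus (C2) fails only on a discrete set.

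The static Green's function is symmetric, and $G_0(x,y)\asymp|x-y|^{-1}$ by \cite{LSW}. Let $\zeta\in C_c^\infty$ equal $1$ near a closed ball containing $\overline\Omega\cup K$ in its interior. For $y$ in this ball, $L_\omega(\zeta G_0(\cdot,y))=\delta_y-f_y$, where $f_y$ has support in $\operatorname{supp}\zeta$ and is bounded in $L^p$ for each $p<3$. Then $G_\omega(\cdot,y)=\zeta G_0(\cdot,y)+G_\omega f_y$. By (C2) and the compactness of $I$, the symmetric kernel $R:=G_\omega-G_0$ is therefore bounded, uniformly in $\omega\in I$, and it depends continuously on $\omega$. It satisfies
\begin{equation}\label{eq:R}
L_0R(\cdot,y)=\omega^2b\,G_0(\cdot,y)+\omega^2b\,R(\cdot,y).
\end{equation}
Green's formula on large balls gives, as in the smooth case \cite{CK},
\begin{equation}\label{eq:recip}
G_\omega^\infty(\hat x,y)=\frac{\bar\rho_0}{4\pi}v(y,-\hat x,\omega),\qquad
\Im G_\omega(x,y)=\frac{\kappa}{\bar\rho_0}\int_{\mathbb S^2}G_\omega^\infty(\theta,x)\overline{G_\omega^\infty(\theta,y)}\,d\theta .
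\end{equation}
Together with (C2) and the continuity in $\omega$, this proves \eqref{eq:Imr}.

If $\rho_0$ is Lipschitz, unique continuation holds for $L_\omega$ \cite{GL}. An outgoing solution in $\R^3$ has zero flux, hence zero far-field, so it vanishes by Rellich's lemma and unique continuation. If $v(z,\cdot,\omega)\equiv0$, then $G_\omega(\cdot,z)$ has zero far-field and vanishes off $z$ for the same reason. This contradicts its singularity. So (C2) holds for every band.

\begin{lemma}\label{lem:reg}
Let $\psi$ be as in Lemma \ref{lem:ops}. For $x,y$ near $z$, uniformly in $\omega\in I$,
\[
|R(x,y)-r|\le C(|x-z|+|y-z|)^\alpha,\qquad|\psi(x)-\psi(z)|\le C|x-z|^\alpha .
\]
\end{lemma}

\begin{proof}
Fix a small $\delta$ such that $\overline{U_{4\delta}}\cap K=\emptyset$. Let $h$ be $\psi$ or $R(\cdot,y)$, with $y\in U_\delta$. By the symmetry of $R$, it suffices to prove $|h(x)-h(z)|\le C|x-z|^\alpha$ uniformly in $y$. By \eqref{eq:R}, $h$ is bounded and $L_0h$ is bounded in $L^p(U_{4\delta})$ for each $p<3$. Case (iii) is then the De Giorgi--Nash theorem \cite[Theorem 8.24]{GT}.

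\emph{Case} (ii). We use the compactness and iteration scheme of \cite{Caf}. Choose $p<3$ with $2-3/p>\alpha$. A harmonic function bounded by $1$ in the unit ball satisfies $|H(x)-H(0)|\le C_2|x|$ for $|x|\le1/2$. Fix $\vartheta<1/2$ with $C_2\vartheta<\vartheta^\alpha$. Then there is $\eta_0>0$ with the following property. If $\tilde a$ has the same bounds as $a$, and if in the unit ball
\[
-\nabla\cdot\tilde a\nabla H=f,\qquad|H|\le1,\qquad\|f\|_{L^p}\le\eta_0,\qquad\|\tilde a-a(z)\|_{L^2}\le\eta_0,
\]
then $|H(x)-H(0)|\le\vartheta^\alpha$ for $|x|\le\vartheta$. Otherwise, by the De Giorgi--Nash and Caccioppoli estimates, a sequence of counterexamples would converge locally uniformly, and weakly in $H^1_{loc}$, to a harmonic function. This would contradict the choice of $\vartheta$.

Now let $s_j:=s_0\vartheta^j$ and $H_j(x):=(h(z+s_jx)-h(z))/(C_3\vartheta^{j\alpha})$. As $z$ is a Lebesgue point, the condition on $\tilde a=a(z+s_j\cdot)$ holds for all $j$ if $s_0$ is small. The right-hand side for $H_j$ has norm at most $Cs_j^{2-3/p}/(C_3\vartheta^{j\alpha})$. If $C_3$ is large, this is at most $\eta_0$, and $|H_0|\le1$. By induction, $|H_j|\le1$ in the unit ball for all $j$, which is the claim.

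\emph{Case} (i). Let $a,b\in C^{0,\beta}(U_{4\delta})$ with $0<\beta<1$. If $L_0h=f+\nabla\cdot F$, with $f\in L^p$ for some $p>3$ and $F\in C^{0,\beta}$, then $\nabla h$ is locally bounded. This follows from the Schauder estimates \cite[Section 8.11]{GT}, since $f$ is the divergence of a H\"older field. It settles the case $h=\psi$.

For $h=R(\cdot,y)$, put $\Phi_y(x):=1/(4\pi a(y)|x-y|)$. Let $f\in C_c^\infty(U_{2\delta})$ and $\phi:=G_0f$. Then
\[
\int(G_0(\cdot,y)-\Phi_y)f=\int_{\R^3}(a(y)-a)\nabla\Phi_y\cdot\nabla\phi .
\]
Fix $p_1\in(3/2,2)$ with $p_1(2-\beta)<3$, and let $1/p=1/p_1-1/3$. Then $3<p<6$ and $p(1-\beta)<3$. The field $(a(y)-a)\nabla\Phi_y$ is bounded in $L^{p_1}(U_{3\delta})$ and in $L^2(\R^3\setminus U_{3\delta})$. The energy estimate and the interior $L^p$ gradient estimates for continuous coefficients \cite[Chapter 7]{GM} give
\[
\|\nabla\phi\|_{L^{p_1'}(U_{3\delta})}+\|\nabla\phi\|_{L^2(\R^3)}\le C\|f\|_{L^{p'}} .
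\]
By duality, $G_0(\cdot,y)-\Phi_y$ is bounded in $L^p(U_{2\delta})$. So is $(b-b(y))\Phi_y$. By \eqref{eq:R}, $L_0h-\omega^2b(y)\Phi_y$ is thus bounded in $L^p(U_{2\delta})$. On the other hand,
\[
L_0|x-y|=-8\pi a(y)^2\Phi_y-\nabla\cdot F_y,\qquad F_y(x):=(a(x)-a(y))\frac{x-y}{|x-y|},
\]
and $F_y$ is bounded in $C^{0,\beta}$. So the Schauder estimate applies to $h+\omega^2b(y)|x-y|/(8\pi a(y)^2)$. Hence $h$ is Lipschitz in $U_\delta$, uniformly in $y$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:ops}}
Let $f,f'\in\cT$, and let $h$ solve $L_\omega h=0$ in $D$ with trace $f$. Since $h-\hat f\in H^1_0(D)$, the Poincar\'e inequality gives $\|h\|_{L^2(D)}\le2\|\hat f\|_{L^2(D)}$ for small $\eps$. As $[(\Lambda_\omega-\Lambda_0)f,f']=-\omega^2\int_Db\,h\,\widehat{f'}$, the first estimate follows from \eqref{eq:trace}.

Caccioppoli's inequality and \eqref{eq:trace} give, for any bounded $h\in H^1(U_{2\eps})$ with $L_0h\in L^2(U_{2\eps})$,
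\begin{equation}\label{eq:cacc}
\|Ph\|\le C\Big(\eps^{1/2}\sup_{U_{2\eps}}|h|+\eps\|L_0h\|_{L^2(U_{2\eps})}\Big).
\end{equation}
With $h=\psi-\psi(z)$ and Lemma \ref{lem:reg}, this is the third estimate. Next take $h=R(x,\cdot)-r$ with $x\in U_{2\eps}$. By \eqref{eq:R}, $\|L_0h\|_{L^2(U_{2\eps})}\le C\eps^{1/2}$. So \eqref{eq:cacc} and Lemma \ref{lem:reg} give
\[
\|P(R(x,\cdot)-r)\|\le C\eps^{\frac12+\alpha}.
\]
Finally, let $\mu\in\cT$ with $\|\mu\|=1$, and take $h=(G_\omega-G_0)\mu-r[\mu,1]$. Then $h(x)=[\mu,P(R(x,\cdot)-r)]$, so $|h|\le C\eps^{1/2+\alpha}$ in $U_{2\eps}$. Moreover $G_0\mu$ is bounded in $\dot H^1\subset L^6$, so $\|G_0\mu\|_{L^2(U_{2\eps})}\le C\eps$. Hence $L_0h=\omega^2b\,G_\omega\mu$ has norm $\cO(\eps)$ in $L^2(U_{2\eps})$. By \eqref{eq:cacc}, $\|Ph\|\le C\eps^{1+\alpha}$, which is the second estimate. \qed

\subsection{Freezing the coefficients}

\begin{lemma}\label{lem:freeze}
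Let $z$ be a Lebesgue point of $\rho_0$. Then $\cC/\eps\to\Capa(B)/\rho_0(z)$. If $\rho_1$ is constant and tends to $\bar\rho_1\in(0,\infty)$, then $\delta_\eps=\|N^\eps-N^B\|\to0$. If moreover $\rho_0$ is Lipschitz near $z$, then
\[
\frac{\cC}{\eps}=\frac{\Capa(B)}{\rho_0(z)}+\Big(\frac{\Capa(B)}{4\pi}\Big)^2\eps\,\Theta_\eps+\cO(\eps),\qquad
\delta_\eps\le C\big(|\rho_1-\bar\rho_1|+\eps+\eps|\Theta_\eps|\big),
\]
where
\[
\Theta_\eps:=\int_{\eps<|x-z|<1}\frac{a(x)-a(z)}{|x-z|^4}\,dx .
\]
\end{lemma}

The integral $\Theta_\eps$ is $\cO(\log(1/\eps))$. It is bounded if $\rho_0$ is $C^{1,\beta}$ near $z$, since the linear term of $a$ is odd. It tends to infinity for the $C^1$ function $a(x)=1+|x-z|/\log(1/|x-z|)$ near $z$.

\begin{proof}
Let $f$ be real with $\|f\|_{L^2(B)}=1$, and let $\phi$ and $\phi^\eps$ be its potentials for $a^0$ and $a^\eps$. Then
\begin{equation}\label{eq:variation}
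\int_Bf\,(N^B-N^\eps)f=\int(a^\eps-a^0)|\nabla\phi|^2-\int a^\eps|\nabla(\phi^\eps-\phi)|^2,
\end{equation}
and the last integral is at most $C\int|a^\eps-a^0|^2|\nabla\phi|^2$. The right-hand side of \eqref{eq:variation} also equals $\cC/\eps-\Capa(B)/\rho_0(z)$, if $\phi$ and $\phi^\eps$ are the capacitary potentials of $B$ and the integrals are taken outside $B$.

The functions $a^\eps-a^0$ are uniformly bounded and tend to zero locally in measure. The gradients $\nabla\phi$ form a relatively compact subset of $L^2(\R^3)$. This proves both limits.

In the Lipschitz case, $|a^\eps-a^0|\le C\min(1,\eps|y|)$ outside $B$, and $|a^\eps-a^0|\le C|\rho_1-\bar\rho_1|$ in $B$. For $|y|\ge2$ we have $|\nabla\phi|^2=c_\phi|y|^{-4}+\cO(|y|^{-5})$. Here $c_\phi$ is bounded, and it equals $(\Capa(B)/4\pi)^2$ for the capacitary potential. Inserting this in \eqref{eq:variation}, we find that the part outside $B$ of the first integral is $c_\phi\,\eps\,\Theta_\eps+\cO(\eps)$. The remaining contributions are $\cO(\eps)$ for the capacity, and $\cO(\eps+|\rho_1-\bar\rho_1|)$ for the operator.
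\end{proof}

\end{document}
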